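\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dualization of Monotone Boolean Functions\\ and the Clique Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monotone Boolean function is dualized by passing from its prime implicants to its prime implicates. The known superpolynomial lower bound for this task rests on hypotheses about 3SAT, and it has been asked which assumption is really needed. In this paper we study how much hardness dualization inherits from the Clique problem. We reduce $k$-Clique in graphs with $n$ vertices to a duality test of size $k^{O(k)}n^{\sqrt{2k}+2}$. Hence an output polynomial dualization algorithm would find $k$-cliques in time $k^{O(k)}n^{O(\sqrt k)}$, which is stronger than the known consequence for 3SAT. We also prove, unconditionally, that the exponent $\sqrt{2k}$ is optimal up to an additive constant among all reductions in which every output set is determined by $n^{o(1)}$ adjacency queries. In particular, such reductions cannot show that duality testing is W[1]-hard.
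\end{abstract}

\section{Introduction}

The prime implicates of a monotone Boolean function are the minimal transversals of the family of its prime implicants. Computing one family from the other is called dualization, and many enumeration problems in databases, data mining and graph theory are equivalent to it~\cite{eg95,emg08}. Fredman and Khachiyan~\cite{fk96} showed that it takes output quasi-polynomial time. For this reason one does not expect the hypothesis $\mathrm P\ne\mathrm{NP}$ to exclude an output polynomial algorithm, and a lower bound has to start from a stronger assumption.

Such a bound was recently proved by Kobayashi, Kurita and Wasa~\cite{kkw26} under the Exponential Time Hypothesis (ETH). Among the questions left in their paper is that of the necessary complexity assumption. The natural place to look for a weaker one is the Clique problem. ETH implies that $k$-Clique cannot be solved in time $f(k)n^{o(k)}$~\cite{chkx06}, and this \emph{Clique hypothesis} in turn implies $\mathrm{FPT}\ne\mathrm W[1]$. No converse is known.

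In this paper we determine how far one can go in this direction with \emph{local} reductions, those in which every set of the output depends on few edges of the input graph. On the one hand, we give a local reduction from $k$-Clique to duality testing whose size is $O(n^{\sqrt{2k}+2})$ for fixed $k$. So dualization is not possible in output polynomial time unless $k$-Clique can be solved in time $k^{O(k)}n^{O(\sqrt k)}$. On the other hand, we show that every local reduction has size at least $n^{\sqrt{2k-1}-1-o(1)}$, however much time is spent on computing it.

The two results settle the question for local reductions only. We do not prove hardness under $\mathrm{FPT}\ne\mathrm W[1]$. That would call for a reduction of size $f(k)n^{O(1)}$, and our lower bound says that no such reduction is local.

The second section fixes the terminology. The third section describes the reduction, and the fourth derives its consequences for dualization, in general and for families of bounded rank. In the fifth section we define local reductions and prove the lower bound on their size.

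\subsection{Related work}

Generating the dual family and testing a given pair of families for duality are polynomially equivalent~\cite{bi95}. The test of~\cite{fk96} takes time $N^{O(\log N/\log\log N)}$ on inputs of size $N$. This has been improved to $N^{O(\sqrt{\log N/\log\log N})}$~\cite{up26}, and by~\cite{kkw26} an exponent of smaller order would give a subexponential algorithm for 3SAT. Mary~\cite{m26} adapted the reduction of~\cite{kkw26} to families of rank $r$. He showed that under ETH the running time must depend on the number of solutions with an exponent linear in $r$, and that the strong form of ETH excludes polynomial delay for $r=4$. The recent preprint~\cite{wit26} speaks of ETH as refuted. We make no use of this claim. It would not affect the validity of these reductions, but it makes it more important to know which other assumptions suffice.

Our reduction uses the padding idea of~\cite{kkw26}, for which we follow the account in~\cite{m26}. There the vertices are labelled by polynomials of low degree, and every constraint gets its own evaluation point, so that two vertices of one block satisfy almost all constraints at once. For Clique this needs a field with about $n^2$ elements, and balancing the parameters gives an exponent of order $k^{2/3}$. That would already yield hardness under the Clique hypothesis. What is new in Section~\ref{sec:red} is that all constraints between two vertex classes share one point. The field can then be as small as $n^{O(1/\sqrt k)}$, and this gives the optimal exponent.

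We know of no earlier lower bound on the size of reductions to duality testing. Our proof uses three familiar ideas. A shallow computation sees only a few vertices of a randomly placed clique, as in Rossman's work on circuits~\cite{r08}. A missing transversal can be built from a few known sets, as in the algorithms for bounded rank~\cite{eg95}. Finally, isolated solutions of a narrow CNF have short descriptions~\cite{ppz99}.

\section{Preliminaries}

Let $U$ be a finite set. A subset of $U$ is a \emph{transversal} of a family $\cB\subseteq 2^U$ if it meets every member of $\cB$. The \emph{rank} of a family is the largest cardinality of its members. For families $\cA,\cB\subseteq 2^U$ we consider the condition
\begin{equation}\tag{$*$}
A\cap B\ne\emptyset\quad\text{for all }A\in\cA,\ B\in\cB .
\end{equation}

\begin{defn}
A \emph{witness} for the pair $(\cA,\cB)$ is a transversal of $\cB$ that contains no member of $\cA$. The pair is \emph{dual} if it satisfies $(*)$ and has no witness.
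\end{defn}

A set is a witness for $(\cA,\cB)$ iff its complement is a witness for $(\cB,\cA)$, so duality is symmetric. If $(*)$ holds, the pair is dual iff every minimal transversal of $\cA$ belongs to $\cB$. We allow members that are not inclusion minimal, since they can be removed in polynomial time.

\medskip
\noindent{\bf Problem:} Dualization\\
\emph{INPUT:} A family $\cA\subseteq 2^U$.\\
\emph{OUTPUT:} All minimal transversals of $\cA$.

\medskip
\noindent{\bf Problem:} Duality testing (DUAL)\\
\emph{INPUT:} Families $\cA,\cB\subseteq 2^U$.\\
\emph{QUESTION:} Is the pair $(\cA,\cB)$ dual?

\medskip
The \emph{size} of an instance of DUAL is $|U|+|\cA|+|\cB|$. An algorithm for dualization is \emph{output polynomial} if its running time is polynomial in the total length of its input and output. Such an algorithm puts DUAL in P. Indeed, after checking $(*)$ we run it on $\cA$ for as many steps as it may take to list $|\cB|$ sets. The pair is dual iff it halts within this time and all its outputs belong to $\cB$.

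We use the Clique problem in its partitioned form. Throughout, $V_1,\ldots,V_k$ are disjoint \emph{classes} of $n$ vertices each, where $k,n\ge2$, and all edges of a graph join different classes. A \emph{selection} is a set with exactly one vertex in every class, and a \emph{clique} is a selection whose vertices are pairwise adjacent.

\medskip
\noindent{\bf Problem:} $k$-Clique\\
\emph{INPUT:} A graph $G$ with classes $V_1,\ldots,V_k$.\\
\emph{QUESTION:} Does $G$ have a clique?

\medskip
The search for $k$ pairwise adjacent vertices in an arbitrary graph on $n$ vertices is brought to this form by taking $k$ copies of the vertex set.

\section{Reduction of Clique to duality testing}\label{sec:red}

Fix a graph $G$ and an integer $t\ge1$. Put $U=V_1\cup\ldots\cup V_k$, and let $\Gamma$ be the set of two-element subsets of $\{1,\ldots,k\}$. Let $q$ be the least prime that is at least $\max(\binom k2,n^{1/t})$. By Bertrand's postulate,
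\begin{equation}\label{eq:q}
q\le k^2n^{1/t}.
\end{equation}
Since $q\ge|\Gamma|$, we can choose distinct points $\alpha_\gamma\in\mathbb F_q$, $\gamma\in\Gamma$. Since $q^t\ge n$, we can label every vertex $v$ by a polynomial $p_v$ over $\mathbb F_q$ of degree less than $t$ so that vertices of the same class have different labels.

\begin{defn}
A pair of distinct vertices $u,v$ \emph{serves} $\gamma=\{i,j\}\in\Gamma$ in each of the following cases:
\begin{itemize}
\item[S1] $u,v\in V_\ell$ for some $\ell\in\gamma$;
\item[S2] $u,v\in V_\ell$ for some $\ell\notin\gamma$, and $p_u(\alpha_\gamma)\ne p_v(\alpha_\gamma)$;
\item[S3] one of $u,v$ lies in $V_i$, the other lies in $V_j$, and they are adjacent in $G$.
\end{itemize}
\end{defn}

Let $\gamma=\{i,j\}$. Let $X$ consist either of a single vertex of $V_i\cup V_j$, or of two non-adjacent vertices, one from $V_i$ and one from $V_j$. For a vector $c=(c_\ell)_{\ell\notin\gamma}$ over $\mathbb F_q$ put
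$$C(\gamma,X,c)=X\cup\bigcup_{\ell\notin\gamma}\{v\in V_\ell\mid p_v(\alpha_\gamma)=c_\ell\}.$$
We define the two families by
$$\cB=\{U\setminus C(\gamma,X,c)\mid \gamma,X,c\text{ as above}\},$$
$$\cA=\{T\subseteq U\mid T\text{ is a transversal of }\cB,\ |T|\le2t,\ |T\cap V_\ell|\ge2\text{ for some }\ell\}.$$

\begin{prop}\label{prop:serve}
A set $S\subseteq U$ is a transversal of $\cB$ iff every $\gamma\in\Gamma$ is served by a pair of vertices of $S$.
\end{prop}
\begin{proof}
The set $S$ fails to be a transversal iff it is contained in some $C(\gamma,X,c)$. No pair of vertices of $C(\gamma,X,c)$ serves $\gamma$, and this proves one direction.

Suppose now that no pair of vertices of $S$ serves $\gamma=\{i,j\}$. By S1 and S3, the set $S\cap(V_i\cup V_j)$ is contained in an admissible $X$. By S2, for every $\ell\notin\gamma$ the labels of the vertices of $S\cap V_\ell$ take a common value $c_\ell$ at $\alpha_\gamma$; if there are no such vertices, $c_\ell$ is arbitrary. Then $S\subseteq C(\gamma,X,c)$.
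\end{proof}

\noindent{\bf Example.} Take $k=3$, $n=9$, $t=2$. Then $q=3$, and we may put $\alpha_{\{1,2\}}=0$, $\alpha_{\{1,3\}}=1$, $\alpha_{\{2,3\}}=2$. Let $u,u',u''\in V_3$ have the labels $0$, $x$, $x+1$. Any two of them serve $\{1,3\}$ and $\{2,3\}$. The pair $u,u''$ also serves $\{1,2\}$, so it belongs to $\cA$. The labels of $u$ and $u'$ agree at $0$, so this pair does not serve $\{1,2\}$. Together with the ends of any edge between $V_1$ and $V_2$ it forms a member of $\cA$ with $2t=4$ elements.

\begin{prop}\label{prop:short}
If a transversal $S$ of $\cB$ has two vertices in one class, then $S$ contains a member of $\cA$.
\end{prop}
\begin{proof}
Let $u,u'\in S\cap V_\ell$ be distinct. The polynomial $p_u-p_{u'}$ is nonzero, so it has at most $t-1$ roots. The points $\alpha_\gamma$ are distinct, hence by S1 and S2 the pair $u,u'$ serves all but at most $t-1$ elements of $\Gamma$. By Proposition~\ref{prop:serve}, each of the remaining elements is served by some pair in $S$. The union of these pairs with $\{u,u'\}$ has at most $2t$ vertices, and it is a transversal by the same proposition.
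\end{proof}

\begin{thm}\label{thm:red}
The pair $(\cA,\cB)$ is dual iff $G$ has no clique. The family $\cA$ has rank at most $2t$, and
$$|\cA|\le(kn)^{2t},\qquad |\cB|\le k^{2k}n^{2+k/t}.$$
Both families can be constructed in time equal to the sum of these two bounds multiplied by a polynomial in $k$, $n$ and $t$.
\end{thm}
\begin{proof}
Condition $(*)$ holds by the definition of $\cA$. We show that the witnesses are exactly the cliques.

A clique serves every $\gamma$ by S3, so it is a transversal of $\cB$. It has only one vertex in each class, so it contains no member of $\cA$. Conversely, by Proposition~\ref{prop:short} a witness has at most one vertex in each class. Then it can serve $\{i,j\}$ only by S3. As this must happen for all $i\ne j$, the witness is a clique.

There are at most $(kn)^{2t}$ nonempty subsets of $U$ with at most $2t$ elements, and Proposition~\ref{prop:serve} tells in polynomial time whether such a subset belongs to $\cA$. A member of $\cB$ is given by one of $\binom k2$ choices of $\gamma$, at most $n^2+2n\le2n^2$ choices of $X$, and $q^{k-2}$ choices of $c$. By~\eqref{eq:q} the product of these numbers is at most $k^{2k}n^{2+k/t}$.
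\end{proof}

For $t=\lceil\sqrt{k/2}\,\rceil$ we have $t\le k$, $2t\le\sqrt{2k}+2$ and $k/t\le\sqrt{2k}$. This gives the following bound.

\begin{cor}\label{cor:size}
$k$-Clique reduces to the complement of DUAL with instances of size at most $3k^{2k}n^{\sqrt{2k}+2}$, in time polynomial in this bound.
\end{cor}

\section{Consequences for dualization}

We first state what a polynomial duality test would imply. Part (c) below is the consequence known from~\cite{kkw26}. We include it to show that it follows from part (a).

\begin{thm}\label{thm:cons}
Suppose that DUAL is in P, as is the case if dualization is possible in output polynomial time. Then
\begin{itemize}
\item[(a)] $k$-Clique can be solved in time $k^{O(k)}n^{O(\sqrt k)}$, with absolute constants in both exponents;
\item[(b)] the random graph $G(n,1/2)$ can be distinguished from the same graph with a planted complete subgraph on at least $3\log_2n$ vertices in time $n^{O(\sqrt{\log n})}$, with error probability $o(1)$;
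\item[(c)] 3SAT with $m$ clauses can be solved in time $2^{O(m^{2/3}(\log m)^{1/3})}$.
\end{itemize}
\end{thm}
\begin{proof}
Part (a) follows from Corollary~\ref{cor:size}.

For (b) take $k=\lceil3\log_2n\rceil$. The expected number of complete subgraphs on $k$ vertices in $G(n,1/2)$ is at most $(n2^{-(k-1)/2})^k=o(1)$, while the planted graph always has one. For this $k$ the time in (a) is $n^{O(\sqrt{\log n})}$.

For (c) split the clauses into $k=\lceil(m/\log m)^{2/3}\rceil$ groups of at most $\lceil m/k\rceil$ clauses. Let $V_i$ consist of the assignments to the variables of the $i$th group that satisfy this group, together with enough isolated vertices to make $n=2^{3\lceil m/k\rceil}$. Join two assignments from different classes if they agree on their common variables. The formula is satisfiable iff there is a clique. The logarithm of the time in (a) is $O(k\log k+m/\sqrt k)=O(m^{2/3}(\log m)^{1/3})$.
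\end{proof}

Thus any one of the following assumptions excludes output polynomial dualization: the Clique hypothesis, or just the absence of an $f(k)n^{O(\sqrt k)}$ algorithm for $k$-Clique; the hypothesis of~\cite{mrs21} that planted cliques cannot be detected in time $n^{o(\log n)}$; the hypothesis that 3SAT needs time $2^{m^\delta}$ for some $\delta>2/3$.

If $t$ is fixed and $k$ grows, Theorem~\ref{thm:red} applies to families of bounded rank.

\begin{cor}\label{cor:rank}
Fix $t\ge1$ and $c\ge1$. Suppose that every family of rank at most $2t$ on a set $U$ can be dualized in time $|U|^{O(1)}(Q+1)^c$, where $Q$ is the number of its minimal transversals. Then for every fixed $k$ the problem $k$-Clique can be solved in time $O(n^{ck/t+D})$, where $D$ does not depend on $k$.
\end{cor}
\begin{proof}
Construct $(\cA,\cB)$ and run the algorithm on $\cA$, with the time limit that corresponds to $Q=|\cB|$. If $G$ has no clique, all minimal transversals of $\cA$ belong to $\cB$, and the algorithm halts in time. So if it does not halt, there is a clique. If it halts, we look up its outputs in a trie that stores $\cB$; there is a clique iff one of them is absent. For fixed $k$ we have $|\cB|=O(n^{2+k/t})$. All remaining factors are powers of $kn$ whose exponents do not depend on $k$.
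\end{proof}

In particular, an exponent $c=o(r)$ for rank $r$ would solve $k$-Clique in time $O(n^{\delta k})$ for every $\delta>0$ and all large fixed $k$. Polynomial delay for rank $4$ would solve it in time $n^{k/2+O(1)}$. This would beat the bound $n^{\omega k/3+O(1)}$ of~\cite{np85} for every possible value $\omega\ge2$ of the matrix multiplication exponent. These statements are the counterparts for Clique of the two lower bounds of~\cite{m26} mentioned above.

\section{Local reductions}

We now show that the exponent in Corollary~\ref{cor:size} cannot be improved by any construction of the same general kind. The numbers $k$ and $n$ and the classes $V_1,\ldots,V_k$ are fixed, and the input is the set of edges.

\begin{defn}\label{def:local}
A \emph{local reduction of size $N$ and depth $d$} consists of a finite set $U$ and $N$ decision trees of depth at most $d$. Every inner node asks whether two given vertices from different classes are adjacent. Every leaf is either blank or carries a subset of $U$ together with a mark, $\cA$ or $\cB$. For a graph $G$, let $\cA(G)$ and $\cB(G)$ consist of the sets with the respective mark at the leaves reached on $G$. We require that $(\cA(G),\cB(G))$ be dual iff $G$ has no clique.
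\end{defn}

There is no restriction on the cardinality of $U$, on the sets at the leaves, or on the time needed to find the trees. The restriction is that each single output set is determined by $d$ queries. A reduction that outputs, say, the whole neighbourhood of a vertex as one set is not covered for $d<n$.

The reduction of Section~\ref{sec:red} is local. Take one tree for every candidate triple $(\gamma,X,c)$; it asks at most one question, namely whether $X$ is an edge. Take one tree for every candidate set $T$; by Proposition~\ref{prop:serve} it only has to ask about the pairs inside $T$. For $t=\lceil\sqrt{k/2}\,\rceil$ the depth is at most $2k^2$ and the size is at most $2k^{2k}n^{\sqrt{2k}+2}$.

\subsection{Lower bound on the size}

Fix a local reduction of size $N$ and depth $d$. Clearly $N,d\ge1$. We say that a set is a \emph{witness for $G$} if it is a witness for $(\cA(G),\cB(G))$. The plan is to show that most graphs consisting of a single clique have a witness in one small family, while no set is a witness for many of them.

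If $W$ is a subset of a selection, let $G_W$ be the graph whose edges are all pairs of vertices of $W$. It has a clique iff $|W|=k$. Put $m=\lfloor k/2\rfloor$. For a selection $K$ and $1\le s\le m$, let $e_s(K)$ be the pair of vertices of $K$ in the classes $V_{2s-1}$ and $V_{2s}$. These $m$ pairs are disjoint. Let $G_K^s$ be $G_K$ without the edge $e_s(K)$, and put $G_K^0=G_K$. For $s\ge1$ the graph $G_K^s$ has no clique, so the pair $(\cA(G_K^s),\cB(G_K^s))$ is dual.

A run of a tree \emph{sees} a vertex if this vertex occurs in a query that is answered positively.

\begin{lem}\label{lem:see}
Fix a tree, a number $s\in\{0,\ldots,m\}$ and an integer $j\ge1$.
\begin{itemize}
\item[(i)] As $K$ ranges over all selections, the runs on $G_K^s$ that see fewer than $j$ vertices end in at most $(d+1)^{j-1}$ different leaves.
\item[(ii)] If $K$ is chosen uniformly at random, the run on $G_K^s$ sees at least $j$ vertices with probability at most $((d+1)/n)^j$.
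\end{itemize}
\end{lem}
\begin{proof}
Call a query \emph{fresh} if it is answered positively and contains a vertex not seen before. All seen vertices belong to $K$. Hence the answer to a query that is not fresh is determined by the preceding part of the run: it is positive iff both vertices have been seen and, for $s\ge1$, their classes are not $V_{2s-1}$ and $V_{2s}$. So a run is determined by the set of positions of its fresh queries. The same holds for an initial part of a run that ends with a fresh query.

A run that sees fewer than $j$ vertices has at most $j-1$ fresh queries. There are at most $(d+1)^{j-1}$ sets of at most $j-1$ positions, and (i) follows.

For (ii), cut the run at the query where the number of seen vertices first becomes at least $j$. This initial part ends with a fresh query and has at most $j$ fresh queries, so there are at most $(d+1)^j$ possibilities for it. Each of them requires $j$ specified vertices to belong to $K$, which has probability at most $n^{-j}$.
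\end{proof}

Call a selection $K$ \emph{$j$-typical} if every tree sees fewer than $j$ vertices on each of the graphs $G_K^0,\ldots,G_K^m$. Let $\cL_j$ be the family of all sets that occur in $\cA(G_K^s)$ or $\cB(G_K^s)$ for some $s$ and some $j$-typical $K$. Since $m+1\le k$, Lemma~\ref{lem:see}(i) gives
\begin{equation}\label{eq:L}
|\cL_j|\le kN(d+1)^{j-1}.
\end{equation}

The next lemma is the place where duality is used.

\begin{lem}\label{lem:witness}
Put $r=\lfloor(j-1)/2\rfloor+1$ and suppose that $m\ge2r-1$. If $K$ is $j$-typical, then $G_K$ has a witness that is either a union of $r$ members of $\cL_j$, not necessarily distinct, or the complement of such a union.
\end{lem}
\begin{proof}
The pairs $e_s(K)$ are disjoint edges of $G_K$, so a run on $G_K$ asks about at most $r-1$ of them. If it does not ask about $e_s(K)$, then the run on $G_K^s$ is the same. Therefore:
\begin{quote}
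$(\dagger)$ Every member of $\cA(G_K)$ belongs to $\cA(G_K^s)$ for all but at most $r-1$ of the values $s=1,\ldots,m$. The same is true for $\cB$.
\end{quote}

Let $A\in\cA(G_K)$ and $B\in\cB(G_K)$. Since $m>2(r-1)$, by $(\dagger)$ there is an $s\ge1$ with $A\in\cA(G_K^s)$ and $B\in\cB(G_K^s)$. These families are dual, so $A\cap B\ne\emptyset$. Thus the pair of $G_K$ satisfies $(*)$. It is not dual, hence $G_K$ has a witness $S$.

For $s\ge1$ the set $S$ is not a witness for $G_K^s$. So it contains some $A_s\in\cA(G_K^s)$ or is disjoint from some $B_s\in\cB(G_K^s)$. Since $m\ge2r-1$, one of these two alternatives holds for all $s$ in a set $R$ of $r$ values.

In the first case put $S'=\bigcup_{s\in R}A_s$. Since $S'\subseteq S$, it contains no member of $\cA(G_K)$. By $(\dagger)$, every $B\in\cB(G_K)$ belongs to $\cB(G_K^s)$ for some $s\in R$, and then $B$ meets $A_s$. So $S'$ is a witness for $G_K$.

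In the second case put $S'=U\setminus\bigcup_{s\in R}B_s$. Since $S'\supseteq S$, it is a transversal of $\cB(G_K)$. By $(\dagger)$, every $A\in\cA(G_K)$ belongs to $\cA(G_K^s)$ for some $s\in R$. Then $A$ meets $B_s$ and is not contained in $S'$. Again $S'$ is a witness for $G_K$.
\end{proof}

We say that a leaf \emph{rejects} a set $S$ if it carries a subset of $S$ marked $\cA$, or a set disjoint from $S$ marked $\cB$. Thus $S$ is a witness for $G$ iff no leaf reached on $G$ rejects it. We fix an order of the trees and recover a selection from a witness and a short list of numbers by Algorithm~\ref{alg:decode}.

\begin{algorithm}
\caption{Decode($S,i_1,\ldots,i_k$)}
\label{alg:decode}
\begin{algorithmic}[1]
\REQUIRE $S\subseteq U$ and $i_1,\ldots,i_k\in\{1,\ldots,d\}$
\STATE $W\Leftarrow\emptyset$, $h\Leftarrow1$
\WHILE{$|W|<k$}
\STATE $\tau\Leftarrow$ the first tree whose leaf on $G_W$ rejects $S$
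\STATE add to $W$ both vertices of the $i_h$th query of $\tau$ on $G_W$
\STATE $h\Leftarrow h+1$
\ENDWHILE
\RETURN $W$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:decode}
Every set $S\subseteq U$ is a witness for $G_K$ for at most $d^k$ selections $K$.
\end{lem}
\begin{proof}
Suppose that $S$ is a witness for $G_K$. It suffices to choose $i_1,\ldots,i_k$ so that the algorithm is well defined and returns $K$. We keep the invariant $W\subseteq K$.

If $W\ne K$, then $G_W$ has no clique, so $S$ is not a witness for it, and the tree $\tau$ in line~3 exists. The leaf of $\tau$ on $G_K$ does not reject $S$, so the runs of $\tau$ on $G_W$ and $G_K$ differ. As $G_W$ is a subgraph of $G_K$, some query of the run on $G_W$ is an edge of $G_K$ but not of $G_W$. Let $i_h$ be its position. Both of its vertices lie in $K$, and at least one is not in $W$. Hence $W=K$ after at most $k$ iterations. The unused numbers $i_h$ are arbitrary.
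\end{proof}

\begin{thm}[Size of local reductions]\label{thm:lower}
Let $0<\eps<1$, $n\ge4$ and $k\ge\max(5,1/(1-\eps))$. Every local reduction whose depth satisfies $d+1\le n^\eps$ has size
$$N\ \ge\ \frac1{2k}\;n^{(1-\eps)\left(\sqrt{2(1-\eps)k-1}\,-\,1\right)}.$$
\end{thm}
\begin{proof}
Define $b>0$ by $2kN=n^{(1-\eps)b}$. We have to show that
\begin{equation}\label{eq:goal}
(b+1)^2\ge2(1-\eps)k-1 .
\end{equation}
Put $j=\lceil b\rceil$ and $r=\lfloor(j-1)/2\rfloor+1$, so that $2r-2\le j-1<b$.

Suppose first that $m\le2r-2$. Then $b>m\ge(k-1)/2$, and $(b+1)^2>(k+1)^2/4\ge2k-1$ because $k\ge5$. This gives~\eqref{eq:goal}.

Now let $m\ge2r-1$. By Lemma~\ref{lem:see}(ii) and the union bound, a random selection fails to be $j$-typical with probability at most
$$kNn^{-(1-\eps)j}\le kNn^{-(1-\eps)b}=1/2 .$$
So at least $n^k/2$ selections are $j$-typical. By~\eqref{eq:L},
$$|\cL_j|\le n^{(1-\eps)b}\,n^{\eps b}=n^b.$$
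By Lemma~\ref{lem:witness}, there is a family of at most $2n^{br}$ sets that contains a witness for $G_K$ for every $j$-typical $K$. By Lemma~\ref{lem:decode}, each of these sets is a witness for at most $d^k\le n^{\eps k}$ selections. Therefore
$$n^k/2\le2n^{br+\eps k},$$
and since $n\ge4$ we get $br\ge(1-\eps)k-1$. Finally $r<b/2+1$, so $b^2+2b\ge2(1-\eps)k-2$, which is~\eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:tight}
Fix $k\ge5$, and let $d=d(n)$ satisfy $2k^2\le d\le n^{o(1)}$. The least size of a local reduction of depth $d$ lies between
$$n^{\sqrt{2k-1}-1-o(1)}\qquad\text{and}\qquad O\bigl(n^{\sqrt{2k}+2}\bigr).$$
Moreover, there are no constants $c,\delta>0$ and no function $f$ such that for all $k$ and all large $n$ there is a local reduction of size at most $f(k)n^c$ and depth at most $n^{1-\delta}$.
\end{cor}
\begin{proof}
The upper bound was noted after Definition~\ref{def:local}. For the lower bound let $\eps$ tend to $0$ in Theorem~\ref{thm:lower}. For the last statement we may assume $\delta<1$ and take $\eps=1-\delta/2$. The exponent in Theorem~\ref{thm:lower} becomes $\frac\delta2(\sqrt{\delta k-1}-1)$, and this exceeds $c$ when $k$ is large.
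\end{proof}

\section{Conclusion}

We have shown that an output polynomial algorithm for dualization would solve $k$-Clique in time $k^{O(k)}n^{O(\sqrt k)}$. This one consequence implies the earlier one for 3SAT, and it contradicts both the Clique hypothesis and the quasi-polynomial hardness of planted clique. We have also proved that the optimal exponent of a local reduction from $k$-Clique to duality testing is $\sqrt{2k}+O(1)$. So the assumption on Clique cannot be weakened to $\mathrm{FPT}\ne\mathrm W[1]$ by reductions of this kind.

It remains open whether duality testing is W[1]-hard under unrestricted reductions. A first step would be to decide whether Theorem~\ref{thm:lower} still holds when each element of each output set has its own decision tree. We also do not know whether there is a converse to Theorem~\ref{thm:cons}, that is, whether an algorithm for $k$-Clique with running time $k^{O(k)}n^{O(\sqrt k)}$ would lead to faster dualization.

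\end{document}
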